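# Golden mean coding beyond the golden mean: real and complex dynamics of birational Pick recurrences

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bedford and Diller showed that the non-escaping real dynamics of a one-parameter family of birational maps is essentially the golden mean subshift. We prove such a conjugacy for a class of birational maps of unbounded degree, with arbitrarily many parameters, and we prove it for all non-escaping *complex* orbits. The subshift is explicit, and its words count the degrees of the iterates exactly. As applications, we obtain a conjugacy for the two-parameter Bedford–Diller family, and we extend the golden mean theorem from $\mathbb R^2$ to $\mathbb C^2$ on its whole parameter range.

## 1. Introduction

### Known results

Let
$$f_a(x,y)=\Big(y\,\frac{x+a}{x-1},\;x+a-1\Big),\qquad a<0,\ a\ne-1 .$$
Consider the real points whose full orbit avoids the lines $x=1$ and $x=-a$ and tends to $(\infty,\infty)$ in neither time direction. Bedford and Diller [BD1, Theorems 1.3, 4.11, Corollary 8.3 and §11] proved that on this set $f_a$ is topologically conjugate to the golden mean subshift with the eventually alternating sequences removed. They also showed that the complex periodic points and the canonical measure are real. They did not classify arbitrary complex orbits.

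In [BD2] they studied the larger family
$$f_{a,b}(x,y)=\Big(x',\;bx'+a+y-\frac yx\Big),\qquad x'=1-x+\frac xy ,$$
in which $f_{a,0}$ is birationally conjugate to $f_a$. For $a<-1$ and $b\neq0$ they constructed a coding map *onto* a subshift of finite type, and showed that the homoclinic points and the canonical measure are real. To my knowledge no conjugacy has been proved for $b\ne0$.

Related codings are known for the Hénon–Devaney map [De, Le], which is not in the class below. Real rational surface automorphisms of maximal entropy were studied in [DK]. The general ergodic theory of birational maps [BD3, Du, LZ] concerns measures of maximal entropy and periodic points, and does not classify every orbit.

### The maps

Fix an even $N\ge2$ and an $N$-periodic sequence of rational functions
$$R_n(z)=\beta_n+\sum_{e\in E_n}\frac{c_{n,e}}{e-z},\qquad n\in\mathbb Z,$$
where $\beta_n\in\mathbb R$, the set $E_n\subset\mathbb R$ is finite and nonempty, and $c_{n,e}>0$. These are the real rational functions that are finite at $\infty$ and map the upper half-plane $\mathbb H$ into itself (Pick functions). There is no genericity or largeness assumption. Put
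$$H_n(u,v)=(v,\;u+R_n(v)),\qquad F=H_{N-1}\circ\dots\circ H_0 .$$

An *orbit* is a complex sequence $(z_n)_{n\in\mathbb Z}$ with $z_n\notin E_n$ and
$$z_{n+1}=z_{n-1}+R_n(z_n).\tag{1}$$
We identify it with the point $(z_{-1},z_0)$. The orbits form a set $\mathcal D\subset\mathbb C^2$ whose complement lies in countably many algebraic curves. The map $F$ acts on $\mathcal D$ as the shift by $N$. An orbit *escapes* if $|z_n|\to\infty$ as $n\to+\infty$ or as $n\to-\infty$. Let $K\subset\mathcal D$ be the set of orbits that do not escape.

### The subshift

A *symbol* at time $n$ is a component $I_n$ of $\mathbb R\setminus E_n$. The rightmost component is called *top* and the leftmost *bottom*. A finite or infinite word $(I_n)$ is *admissible* if
$$I_n\cap\big(I_m+R_{m+1}(I_{m+1})+R_{m+3}(I_{m+3})+\dots+R_{n-1}(I_{n-1})\big)\neq\emptyset\tag{2}$$
for all $m<n$ of equal parity in its range. Let $\Sigma$ be the space of admissible bi-infinite words, and let $\sigma$ be the shift by $N$. By (1), the itinerary $\pi(z)$ of a real orbit lies in $\Sigma$.

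Throughout, $X$ and $Y$ denote the two parity classes of $\mathbb Z$, in either order. Put
$$S_Y=\sum_{n\in Y,\ 0\le n<N}\beta_n .$$
Let $\Sigma^*\subset\Sigma$ consist of the words that satisfy the following for each class $Y$ and each time direction:

> If the symbols on $Y$ are eventually all top, then $S_Y>0$. If they are eventually all bottom, then $S_Y<0$.

Call $F$ *degenerate* if every $E_n$ is a single point $e_n$ and $e_{n+1}=e_{n-1}+\beta_n$ for all $n$. Let $\lambda(F)=\lim(\deg F^k)^{1/k}$, with degrees taken on $\mathbb P^2$.

### New results

**Theorem A.** *For every such $F$:*

1. *$K\subset\mathbb R^2$, and every periodic point in $\mathcal D$ is a real saddle.*
2. *$\Sigma$ is a subshift of finite type, and $\pi:K\to\Sigma^*$ is a homeomorphism conjugating $F$ to $\sigma$. Every word of $\Sigma\setminus\Sigma^*$ is eventually $N$-periodic in at least one time direction.*
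3. *For $k\ge1$, $\deg F^k$ equals the number of admissible words $(I_0,\dots,I_{kN-1})$. Moreover $h_{\rm top}(\sigma|\Sigma)=\log\lambda(F)$.*
4. *If $F$ is not degenerate, then $\lambda(F)>1$ and $\overline{\Sigma^*}$ is a mixing subshift of finite type of entropy $\log\lambda(F)$. The map $F|K$ is topologically mixing and its saddles are dense. The map $F|\mathcal D$ has a unique measure of maximal entropy, which is carried by $K$ and has entropy $\log\lambda(F)$.*

In particular, the conjugacy class of $F|K$ does not depend on the $c_{n,e}$.

**Theorem B.** *Let $a<-1$ and $b\in\mathbb R$. For a full orbit $(x_k,y_k)$ of $f_{a,b}$ in $(\mathbb C^*)^2$ put $p_k=y_k/x_k$. Let $K_{a,b}$ be the set of such orbits for which $\min(|x_k|,|p_k|)$ tends to infinity in neither time direction.*

*Then $K_{a,b}\subset\mathbb R^2$. The signs of $(x_k,p_k)$ give a topological conjugacy from $f_{a,b}|K_{a,b}$ onto the shift on the pairs of sign sequences in which neither sequence is eventually alternating, in either direction, and the following patterns never occur:*

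| terms | forbidden signs |
|---|---|
| $(x_k,p_k,x_{k+1})$ | $(-,+,-)$ |
| $(p_{k-1},x_k,p_k)$ | $(-,-,-)$ if $b\ge0$; $(+,+,+)$ if $b\le0$ |
| $(x_k,p_k,p_{k+1},x_{k+2})$ | $\pm(+,-,+,-)$ |
| $(p_{k-1},x_k,x_{k+1},p_{k+1})$ | $\pm(+,+,-,-)$ |

**Theorem C.** *Let $a<0$, $a\ne-1$. Every full orbit of $f_a$ in $\mathbb C^2\setminus\{x=1,-a\}$ that tends to $(\infty,\infty)$ in neither direction is real. Hence the golden mean conjugacy of [BD1] describes all such complex orbits.*

These theorems concern full orbits in the affine plane. We do not generalize the description in [BD1] of the critical curves and the lines at infinity. The proofs of Theorems A and B are independent of [BD1, BD2].

The approach was suggested by Varchenko's theorem [Va] that products of positive powers of real linear forms have only real critical points. Computing degrees by counting poles is in the spirit of Halburd [Ha].

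## 2. Preliminaries

A limit "on $Y$" is taken along $n\in Y$, $n\to+\infty$. For $m\le n$ of equal parity put
$$\beta(m,n)=\beta_{m+1}+\beta_{m+3}+\dots+\beta_{n-1}.$$
Thus $\beta(n,n+N)=S_Y$ for $n\in X$. By (1),
$$|z_n|\to\infty\text{ on }Y\quad\Longrightarrow\quad z_{n+N}-z_n\to S_Y\text{ on }X.\tag{3}$$

The function $R_n$ is increasing on each symbol. It maps the top symbol onto $(-\infty,\beta_n)$, the bottom symbol onto $(\beta_n,\infty)$, and every other symbol onto $\mathbb R$. So (2) is equivalent to the following two conditions.

- **(A+)** If $I_{m+1},I_{m+3},\dots,I_{n-1}$ are all top, then $\inf I_n<\sup I_m+\beta(m,n)$.
- **(A−)** If they are all bottom, then $\sup I_n>\inf I_m+\beta(m,n)$.

**Symmetries.** The substitution $\tilde z_n=-z_n$ turns (1) into a system of the same kind, with $\tilde R_n(z)=-R_n(-z)$. So do the two time reversals
$$\tilde z_n=\epsilon_nz_{-n},\qquad \tilde R_n(z)=\epsilon_nR_{-n}(\epsilon_nz),\qquad \epsilon_n=\pm(-1)^n .$$
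These substitutions and the identity are the four *symmetries*. They respect $K$, admissibility and $\Sigma^*$. They realize the four sign changes of $(S_X,S_Y)$.

**Lemma 1.** *Let $d\not\equiv0$ be a real sequence with $d_{n+1}=d_{n-1}+r_nd_n$, where $r_n>0$. After a symmetry, $d_n$ is positive and increasing on each class for all large $n$.*

*Proof.* A reversal changes the sign of the product of two consecutive terms. So we may assume that two consecutive terms are nonnegative. They are not both zero, and the claim follows by induction. ∎

**Lemma 2.** *There is an $L$ such that every word satisfying (2) for $n-m\le L$ is admissible. If $S_X=S_Y=0$, one can take $L=N$. Every word of $\Sigma\setminus\Sigma^*$ is eventually $N$-periodic in some direction.*

*Proof.* Let $m\in X$ and $S_Y\le0$, and suppose that the $Y$-symbols between $m$ and $m+N$ are top. Then (A+) for the pair $(m,m+N)$ gives $\inf I_{m+N}<\sup I_m$. Both symbols are components of $\mathbb R\setminus E_m$, so
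$$\sup I_{m+N}\le\sup I_m.\tag{4}$$
This monotonicity and the symmetries prove the last assertion.

Now take a violation of (2) with $n-m$ minimal, and suppose $n-m>N$. We may assume that it violates (A+) and that $m\in X$. Then
$$\inf I_n\ge\sup I_m+\beta(m,n),$$
so $\inf I_n$ and $\sup I_m$ belong to the finite set of all poles. If $S_Y>0$, this bounds $n-m$.

If $S_Y\le0$, then by minimality (A+) holds for $(m,m+N)$ and for $(m+N,n)$. With (4) this gives
$$\inf I_n<\sup I_m+\beta(m,n)-S_Y.$$
This is a contradiction if $S_Y=0$, and it bounds $n-m$ if $S_Y<0$. ∎

**Lemma 3.** *Let $(z_n)_{n\ge n_0}$ solve (1), with $R_n(z_n)$ bounded. Suppose that on a tail of $Y$ the numbers $\operatorname{Re}z_n$ are all positive or all negative, and that $\sum|z_n|^{-2}$ and $\sum|\operatorname{Im}(1/z_n)|$ converge there. Then $|z_n|\to\infty$ on $X$.*

*Proof.* If $S_Y\ne0$, use (3). Suppose $S_Y=0$. Since $z_n=O(n)$, the series $\sum_Y|z_n|^{-1}$ diverges. Hence $\sum_Y\operatorname{Re}(1/z_n)$ diverges, and its terms have constant sign. On $Y$ we have
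$$R_n(z_n)=\beta_n-\frac{\sum_e c_{n,e}}{z_n}+O(|z_n|^{-2}).$$
Summing (1) gives $|\operatorname{Re}z_n|\to\infty$ on $X$. ∎

## 3. Non-real orbits escape

We prove Theorem A(1). Let $z$ be a non-real orbit and put $\eta_n=\operatorname{Im}z_n$. Then
$$\eta_{n+1}=\eta_{n-1}+r_n\eta_n,\qquad r_n=\sum_e\frac{c_{n,e}}{|z_n-e|^2}>0 .$$
By Lemma 1 we may assume that, for large $n$, $\eta_n\ge\delta>0$ and $\eta_n$ increases on each class. For these $n$ we have $|R_n(z_n)|\le C$ and $r_n\ge c|z_n|^{-2}$, with constants $C,c>0$.

Suppose that $|z_n|\not\to\infty$ on some class $X$. Then $\eta_n$ is bounded on $X$. So, on a tail of $Y$,
$$\sum\frac{\eta_n}{|z_n|^2}<\infty .\tag{5}$$
If $|\operatorname{Re}z_n|\le C$ for some large $n\in Y$, then $|z_{n+2j}|\le\eta_n+C(j+1)$ for $j\ge0$. The tail of (5) starting at $n$ is then at least
$$\sum_{j\ge1}\frac{\eta_n}{(\eta_n+Cj)^2}\ \ge\ \frac{\eta_n}{C(\eta_n+C)}\ \ge\ \frac{\delta}{C(\delta+C)} .$$
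This can happen for only finitely many $n$. Since $|z_{n+2}-z_n|\le C$, the sign of $\operatorname{Re}z_n$ is eventually constant on $Y$. By (5), Lemma 3 applies and gives $|z_n|\to\infty$ on $X$, a contradiction. So $z$ escapes, and $K\subset\mathbb R^2$.

Periodic orbits lie in $K$. Along a real orbit, two consecutive steps have derivative
$$\begin{pmatrix}1&r\\ r'&1+rr'\end{pmatrix},\qquad r,r'>0 .$$
A product of such matrices has determinant $1$ and trace greater than $2$. So periodic points are saddles. ∎

## 4. Finite words and degrees

Fix $m$ and a line $z_{m-1}=\kappa s+\kappa'$, $z_m=s$, with $\kappa>0$ and $\kappa'\in\mathbb R$. Then (1) defines real rational functions $z_j(s)$ for $j\ge m-1$. Each maps $\mathbb H$ into $\mathbb H$. Hence each is nonconstant, and its poles in $\mathbb P^1$ are simple and lie in $\mathbb R\cup\{\infty\}$.

For a word $w=(I_m,\dots,I_n)$ put
$$J(w)=\{s\in\mathbb R: z_j(s)\in I_j\text{ for }m\le j\le n\}.$$
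This set is empty unless $w$ is admissible.

**Lemma 4.** *If $w$ is admissible, then $J(w)$ is a nonempty open interval on which $z_{m-1},\dots,z_{n+1}$ are finite and increasing. As $s$ tends to its right endpoint, one of the following holds.*

- *(a) All these functions tend to $+\infty$.*
- *(b) There is an $r\in[m,n]$ with $\sup I_r<\infty$ such that, for $r\le j\le n+1$, $z_j\to\sup I_r+\beta(r,j)$ if $j-r$ is even, and $z_j\to+\infty$ if $j-r$ is odd.*

*The same holds at the left endpoint, with $\inf$ and $-\infty$.*

*Proof.* We use induction on $n$, starting from the empty word, for which $J=\mathbb R$. Suppose the lemma holds for $w'=(I_m,\dots,I_{n-1})$. Then $z_n$ maps $J(w')$ increasingly onto an interval $(l,h)$.

We claim that $\inf I_n<h$. If $h$ is finite, then (b) holds for $w'$ with $n-r$ even, and $h=\sup I_r+\beta(r,n)$. The symbols $I_{r+1},I_{r+3},\dots,I_{n-1}$ are unbounded above, so (A+) gives the claim. Likewise $l<\sup I_n$. So $J(w)$ is a nonempty open interval, and $z_{n+1}=z_{n-1}+R_n(z_n)$ is finite and increasing on it.

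There are three cases at the right endpoint.

- If $\sup I_n<h$, the endpoint is interior to $J(w')$. There $z_{n-1}$ stays finite and $R_n(z_n)\to+\infty$. So (b) holds with $r=n$.
- If $h\le\sup I_n$ and $h<\infty$, the endpoint is unchanged and $z_{n-1}\to+\infty$. Since $R_n(z_n)$ is increasing, $z_{n+1}\to+\infty$.
- If $h=\sup I_n=+\infty$, the endpoint is unchanged and $\lim z_{n+1}=\lim z_{n-1}+\beta_n$.

In the last two cases, the alternative that held for $w'$ persists. The left endpoint is symmetric. ∎

The real initial conditions that follow a given admissible finite word therefore form a nonempty open set. Such a set is not covered by countably many algebraic curves. Hence:

$$\textit{Every admissible finite word occurs in the itinerary of a real orbit.}\tag{6}$$

*Proof of Theorem A(3).* Take $m=0$ and $n=kN-1$. Choose the line to miss the finitely many indeterminacy points of $F^k$ in $\mathbb P^2$. Then $\deg F^k$ is the degree of the map $s\mapsto[1:z_n(s):z_{n+1}(s)]$. All poles are real and simple, so this is the number of points of the circle $\mathbb R\cup\{\infty\}$ at which $z_n$ or $z_{n+1}$ has a pole.

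The intervals $J(w)$ are disjoint and cover this circle up to a finite set. By Lemma 4 they contain no such pole, and each of their endpoints is such a pole. So $\deg F^k$ is the number of admissible words. The entropy formula follows from (6). ∎

## 5. The conjugacy

We prove the rest of Theorem A(2). The map $\pi$ is clearly continuous and equivariant on $K$.

### Step 1: $\pi(K)\subset\Sigma^*$

By symmetry it suffices to consider a real orbit $z$ that is eventually top on $Y$ in forward time, with $S_Y\le0$, and to show that it escapes.

For large $n\in X$ we have $z_{n+N}<z_n+S_Y\le z_n$. So along each residue class mod $N$ in $X$, the sequence $z_n$ eventually decreases within a single symbol. Hence $R_n(z_n)$ is bounded above for large $n\in X$, and $z_n\le Cn$ for large $n\in Y$. It follows that $R_n(z_n)\le\beta_n-c/n$ for large $n\in Y$, with $c>0$. Summing gives $z_n\to-\infty$ on $X$.

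By (3), $z_{n+N}-z_n\to S_X$ on $Y$. Since $z$ is top on $Y$, we get $S_X\ge0$. Now apply the previous paragraph to $-z$, with the classes exchanged. It gives $z_n\to+\infty$ on $Y$. So $z$ escapes.

### Step 2: $\pi$ is injective on $K$

Suppose that $z\ne z'$ in $K$ have the same itinerary. Their difference satisfies the hypothesis of Lemma 1, with
$$r_n=\sum_e\frac{c_{n,e}}{(e-z_n)(e-z'_n)}>0 .$$
So we may assume that $z_n<z_n'$ for $n\ge n_0$. Let $(u_n)_{n\ge n_0}$ solve (1) with $u_n=(z_n+z_n')/2$ for $n=n_0,n_0+1$. By induction, $u_n-z_n$ and $z_n'-u_n$ are positive and increase on each class. In particular both are at least some $\delta>0$. As $[z_n,z'_n]$ contains no pole of $R_n$, the sequence $R_n(u_n)$ is bounded.

Suppose that $|u_n|\not\to\infty$ on some class $X$. Then one of the two differences, call it $d_n$, is bounded on $X$. Otherwise the distance from $u_n$ to $E_n$ would tend to infinity on $X$. Now $d_{n+1}-d_{n-1}$ is the integral of $R_n'$ over an interval of length at least $\delta$ with endpoint $u_n$, and $R_n'(t)\ge c/(1+t^2)$. Hence
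$$\sum_{n\in Y,\ n>n_0}\frac1{1+u_n^2}<\infty .$$
Since its steps are bounded, $u_n$ eventually has constant sign on $Y$. Lemma 3 gives a contradiction.

So $u_n$ tends to $+\infty$ or to $-\infty$ on each class. After a sign change, and exchanging $z$ and $z'$ if necessary, we may assume $u_n\to+\infty$ on $Y$. The common itinerary is then eventually top on $Y$, so $S_Y>0$ by Step 1. By (3), $u_n\to+\infty$ on $X$ as well. Since $z'_n>u_n$, the orbit $z'$ escapes, a contradiction.

### Step 3: limits of orbits

**Lemma 5.** *Let $w=(I_n)\in\Sigma^*$. Let $z^k$ be real orbits with $\pi(z^k)\to w$, and suppose that $z^k_n\to\zeta_n\in[-\infty,\infty]$ for every $n$. Then one of the following holds.*

- *(i) $\zeta\in K$ and $\pi(\zeta)=w$.*
- *(ii) After a symmetry, $S_X,S_Y>0$ and $\zeta_n\to+\infty$ as $n\to+\infty$.*

*Proof.* Assume that (i) fails. We first show that, after a symmetry, the following holds.

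$(*)$ $\zeta_n\to+\infty$ on some class $Y$. On $X$, either $\zeta_n\equiv+\infty$, or $\zeta_n$ is eventually finite and $\zeta_{n+N}-\zeta_n\to S_Y$.

*Case 1: $\zeta_r\in E_r$ for some $r$.* After a sign change, $\zeta_r=\sup I_r$. Then $z^k_{r+1}-z^k_{r-1}\to+\infty$, so $\zeta_{r+1}=+\infty$ or $\zeta_{r-1}=-\infty$. The reversal with $\epsilon_r=1$ exchanges these possibilities, so assume the first.

Suppose inductively that $\zeta_{r+1}=\zeta_{r+3}=\dots=\zeta_{n-1}=+\infty$. The corresponding symbols are top. By (1) and (A+),
$$\zeta_n=\sup I_r+\beta(r,n)>\inf I_n .$$
So $R_n(z^k_n)$ is bounded below as $k\to\infty$, and $\zeta_{n+1}=+\infty$. This proves $(*)$.

*Case 2: no $\zeta_n$ lies in $E_n$, but some $\zeta_n$ is infinite.* Every $R_n(z_n^k)$ has a finite limit. So on each class $\zeta$ is finite throughout, or identically $+\infty$, or identically $-\infty$. A symmetry makes all the infinite values $+\infty$. Passing to the limit in (1) gives $(*)$.

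*Case 3: $\zeta$ is an orbit.* It has itinerary $w$, so it escapes, and we may assume that it does so forward. Its steps are then bounded in forward time, so it tends to $+\infty$ or $-\infty$ on each class. A sign change and (3) give $(*)$.

By $(*)$, the word $w$ is eventually top on $Y$, so $S_Y>0$. By $(*)$ again, $\zeta_n\to+\infty$ on $X$. So $w$ is eventually top on $X$, and $S_X>0$. ∎

### Step 4: surjectivity and continuity of the inverse

If $S_XS_Y=0$, alternative (ii) cannot occur. Otherwise apply a symmetry once and for all so that $S_X,S_Y>0$. Then (ii) can hold only with the identity symmetry.

In this second situation there is an $M$ with the following property:

$(**)$ If a real orbit has $z_n,z_{n+1}>M$, then $z_j$ is top for all $j\ge n$, and $z_j\to+\infty$.

Indeed, for small $\varepsilon>0$ the partial sums of $\beta_j-\varepsilon$ along either class are uniformly bounded below and tend to $+\infty$. Also $R_j(t)>\beta_j-\varepsilon$ for all large $t$. So $(**)$ follows by induction from (1).

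Thus (ii) implies that there is a fixed $n$ such that, for all large $k$, the orbit $z^k$ escapes and has only top symbols from time $n$ on.

Let $w\in\Sigma^*$. By (6), choose real orbits $z^k$ that follow $w$ on $[-k,k]$. We can also arrange that $z^k$ has a non-top symbol after time $k$. If $w$ has one, use a longer subword of $w$. If not, append a bottom symbol to $(I_{-k},\dots,I_{k+L})$. The result is admissible by Lemma 2, because in each new condition (2) with $n-m\le L$ the sum of intervals is $\mathbb R$.

Pass to a subsequence that converges termwise in $[-\infty,\infty]$. Alternative (ii) is excluded, so $w\in\pi(K)$.

Finally, let $z^k\in K$ with $\pi(z^k)\to w\in\Sigma^*$. Again (ii) is excluded. By Step 2, every termwise limit point of $z^k$ is the unique point of $K$ with itinerary $w$. So $\pi^{-1}$ is continuous. Together with Lemma 2, this proves Theorem A(2). ∎

## 6. Mixing

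We prove Theorem A(4). For a finite real sequence $(u_n)$, call
$$\kappa_n=u_{n+1}-u_{n-1}-\beta_n$$
the *kick* at the interior index $n$. The sequence is a *chain* if

- $\kappa_n<0$ only when $u_n>\min E_n$, and
- $\kappa_n>0$ only when $u_n<\max E_n$.

Segments of real orbits are chains. Adding a small generic constant to all terms of a chain gives a chain that avoids the poles. Its itinerary is admissible, because kicks are $\le0$ at top terms and $\ge0$ at bottom terms.

We will define *good* chains, each with at least three terms, so that:

- **(G1)** For good chains $u,u'$ and all large $k$, some chain begins with $u$ and ends with the time translate of $u'$ by $kN$.
- **(G2)** Every finite segment of an orbit in $K$ is contained in a good chain.
- **(G3)** There are two good chains on the same index set such that, at some index, one is top and the other is bottom.

*Case 1: $(S_X,S_Y)\ne(0,0)$.* By symmetry assume $S_Y>0$ and $S_X\ge0$. Call a chain good if its first and last indices lie in $Y$ and $u_n>\min E_n$ at both.

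Property (G2) holds because a word of $\Sigma^*$ is not eventually bottom on $Y$ in either direction. For (G3), take three terms with zero kick, top outer terms, and a middle term that is top or bottom.

For (G1), let $u$ end at $n$. Use a negative kick to make $u_{n+1}$ bottom. Then use a positive kick to make $u_{n+2}$ very large, and continue with zero kicks. Since $S_Y>0$ and $S_X\ge0$, all sufficiently late terms exceed any bound prescribed in advance. On the other hand, $u'$ remains a chain when preceded by any two sufficiently large terms, because both new kicks are negative and permitted. This proves (G1).

*Case 2: $S_X=S_Y=0$.* Subtracting an $N$-periodic solution of $b_{n+1}=b_{n-1}+\beta_n$ from $z_n$, we may assume that all $\beta_n=0$. Since $F$ is not degenerate, for some class $Y$ the set $\bigcup_{n\in Y}E_n$ has at least two points. Let $G$ be the interior of its convex hull. Call a chain good if it begins and ends with $Y$-terms in $G$. The chains $(g,t,g)$, with $g\in G$ and $t\in\mathbb R$, give (G3).

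An orbit in $K$ is neither eventually top nor eventually bottom on $Y$. So at arbitrarily late times it has a $Y$-term in $G$, or two successive $Y$-terms on opposite sides of $G$. In the latter case, replace the second of these by a point of $G$ and stop there. The last kick keeps its sign. The same works in backward time, which proves (G2).

While the $Y$-terms are held at a value in $G$, each period contains a $Y$-index that permits negative kicks and one that permits positive kicks. So the $X$-terms can be moved to any value. Suppose that $u$ ends with $g$ and that $u'$ begins with $(g',t')$. Move the $X$-terms above all poles if $g'<g$, and below all poles otherwise. One kick then changes $g$ to $g'$. Now move the $X$-terms to $t'$ and continue with zero kicks. This proves (G1).

*Conclusion.* By (G1) and (G3), two chains with different itineraries can be concatenated freely at a fixed spacing. So $\Sigma$ has positive entropy, and $\lambda(F)>1$.

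Present $\Sigma$ as the edge shift of a finite graph [LM]. By (G1) and (G2), any two edges used by $\Sigma^*=\pi(K)$ are joined by paths of every large length. So $\Sigma^*$ lies in a single irreducible component $\Sigma_0$, and $\Sigma_0$ is mixing.

In any component of positive entropy, the words that are eventually periodic in neither direction are dense. They belong to $\Sigma^*$ by Lemma 2. Hence $\Sigma_0$ is the only component of positive entropy, and $\Sigma_0=\overline{\Sigma^*}$.

By Lemma 2, $\Sigma^*$ contains all but finitely many periodic points of $\Sigma_0$. It also has full measure for the Parry measure, which is the unique measure of maximal entropy on $\Sigma_0$. By Poincaré recurrence, every invariant probability measure on $\mathcal D$ is carried by $K$. The remaining assertions now follow from Theorem A(1) and (2). ∎

**Example.** Let all $R_n$ equal one function $R$ with $d$ poles and $\beta>\max E-\min E$. Then (A+) always holds. Condition (A−) says that a non-bottom symbol followed by a bottom symbol must be followed by a top symbol. After an initial run of bottom symbols, words are therefore built from the $d$ non-bottom symbols and the block (bottom, top).

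So $(u,v)\mapsto(v,u+R(v))$ has dynamical degree $\rho=\frac12\big(d+\sqrt{d^2+4}\big)$ and real entropy $\log\rho$. The golden mean is the case $d=1$.

## 7. The Bedford–Diller families

### Proof of Theorem B

Put $c=-(a+1)>0$. In the coordinates $(x,p)$, the map $f_{a,b}$ reads
$$x_k+x_{k+1}=1+\frac1{p_k},\qquad p_{k-1}+p_k=b-\frac c{x_k}.\tag{7}$$
Set $z_{2k-1}=(-1)^kx_k$ and $z_{2k}=(-1)^kp_k$. Then (7) becomes (1) with $N=4$ and
$$R_0=-1-\frac1z,\qquad R_1=-b-\frac cz,\qquad R_2=1-\frac1z,\qquad R_3=b-\frac cz .$$
Here $F$ is $f_{a,b}^2$ in the coordinates $(x,p)$, the set $K$ is $K_{a,b}$, and $S_X=S_Y=0$. So $\Sigma^*$ consists of the admissible words for which neither sign sequence is eventually alternating.

By Lemma 2, condition (2) needs checking only for $n-m=2$ and $4$. For $n-m=2$ it says that the signs are compatible with each equation in (7). This gives the first two rows of the table. For $n-m=4$ it says that they are compatible with each of
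$$x_k-\frac1{p_k}+\frac1{p_{k+1}}-x_{k+2}=0,\qquad p_{k-1}+\frac c{x_k}-\frac c{x_{k+1}}-p_{k+1}=0 .$$
This gives the last two rows. The sign coding is equivariant for $f_{a,b}$ itself, so Theorem A finishes the proof. ∎

**Remark.** For $b=0$ this is the golden mean subshift. Suppose $x_k<0$. Then $p_{k-1}>0$ or $p_k>0$. The table is symmetric under reversal, so assume $p_k>0$. The table then forces, in turn, $x_{k+1}>0$, $p_{k+1}<0$, $x_{k+2}<0$ and $p_{k+2}>0$. So the signs alternate forever, which is excluded. Hence all $x_k>0$, and the only remaining rule is that no two consecutive $p_k$ are positive.

### Proof of Theorem C for $a<-1$

On the invariant line $y=x-1$, the map $f_a$ is a nontrivial translation, so orbits there tend to $(\infty,\infty)$. For any other full orbit put
$$p_k=y_k-x_k+1,\qquad \xi_k=\frac{y_k+1}{p_k}.$$
These numbers are nonzero, and
$$p_{k+1}=-p_k\,\frac{x_k+a}{x_k-1},\qquad \xi_{k+1}=\frac{1-x_k}{p_k}.$$
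It follows that $(\xi_k,p_k)$ satisfies (7) with $b=0$. The inverse change of variables is $x_k=p_k(\xi_k-1)$, $y_k=p_k\xi_k-1$. If the orbit is not real, Theorem B shows that $\xi_k$ and $p_k$ both tend to infinity in one time direction. Then so do $x_k$ and $y_k$. ∎

### Proof of Theorem C for $-1<a<0$

Now $c<0$, and a different argument is needed. Put $q=-a\in(0,1)$. Since $y_n=x_{n-1}-1-q$, a full orbit satisfies
$$x_{n+1}=(x_{n-1}-1-q)\,T(x_n),\qquad T(x)=\frac{x-q}{x-1}.\tag{8}$$
The map $T$ exchanges the upper and lower half-planes. For $Q_n=(x_{n-1}-1)(x_n-q)$, equation (8) gives
$$Q_{n+1}=Q_n-q(2x_n-1-q).\tag{9}$$
Equation (8) is preserved by complex conjugation. It is also preserved by the reversal $x_n\mapsto1+q-\overline{x_{-n}}$, which preserves $\mathbb H$ and replaces $Q_n$ by $\overline{Q_{1-n}}$.

Let the orbit be non-real. We show that $x_n\to\infty$ in some time direction.

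*Case 1: two consecutive terms lie in the same open half-plane.* Using these two symmetries, assume $x_{n-1},x_n\in\mathbb H$ and $\operatorname{Im}Q_n\le0$. The last condition means $\arg(x_{n-1}-1)+\arg(x_n-q)\ge\pi$. Consider
$$\arg(x_{n-1}-1-q)+\arg(x_n-q)-\arg(x_n-1).$$
This number is positive, since the first two terms have sum greater than $\pi$. It is less than $\pi$, since $q<1$. So $x_{n+1}\in\mathbb H$ by (8), and $\operatorname{Im}Q_{n+1}<0$ by (9).

Thus the orbit enters the set
$$U=\{(u,v)\in\mathbb H^2:\ \arg(u-1)+\arg(v-q)>\pi\},$$
and $U$ is forward invariant. It is connected, since it is convex in polar coordinates centred at $1$ and $q$.

Regard the forward terms $x_j$ as holomorphic functions $U\to\mathbb H$ of the initial pair. The functions $1/(x_j+i)$ are bounded by $1$ and have no zeros. They tend to $0$ at the point $(i,i-q)\in U$, whose orbit is $x_j=i-jq$. By the theorems of Montel and Hurwitz, they tend to $0$ on all of $U$.

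*Case 2: some $x_n$ is real.* Then $x_{n\pm1}$ are non-real. Either $x_n<1+q$ or $x_n>0$, so after a reversal we may assume $x_n<1+q$. By (8), $x_{n+2}$ lies in the same half-plane as $x_{n+1}$. So Case 1 applies.

*Case 3: the terms alternate between the two open half-planes.* Put $\theta_n=|\arg x_n|$ and $\theta_n'=|\arg(x_n-1-q)|$, both in $(0,\pi)$. In (8), both factors and their product lie in the same half-plane. Hence
$$\theta_n<\theta_n'<\theta_{n+2}.$$
So on each parity class, $\theta_n$ and $\theta'_n$ have a common limit in $(0,\pi]$. If this limit is less than $\pi$, then on that class the law of sines gives
$$|x_n|=\frac{(1+q)\sin\theta_n'}{\sin(\theta_n'-\theta_n)}\to\infty .$$
If the limit is $\pi$, then eventually on that class
$$|x_n-1-q|\ge|x_n|+1,\qquad |x_n-q|\ge|x_n|+q/2 .$$

Suppose that the limit is $\pi$ on exactly one class. Then $T(x_n)\to1$ on the other class, so on the first class $|x_{n+2}|\ge(1-o(1))(|x_n|+1)$. For each $M$ we eventually have $|x_{n+2}|\ge\min(|x_n|,M)+\frac12$ there. So $x_n\to\infty$.

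Suppose that the limit is $\pi$ on both classes. Put $m_n=\min(|x_{n-1}|,|x_n|)$. For large $n$,
$$|x_{n+1}|\ \ge\ (|x_{n-1}|+1)\,\frac{|x_n|+q/2}{|x_n|+1}\ \ge\ m_n+\frac q2 .$$
Hence $m_{n+2}\ge m_n+q/2$, and again $x_n\to\infty$. ∎
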